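\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\X}{\mathcal{X}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ops}{\overline{\psi}}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\ch}{ch}
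\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{center}
\Large{A short proof of the twisting theorems\\ for orbifold Gromov--Witten invariants}\footnote{Mathematics Subject Classification 14N35}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Tonita showed that twisting the Gromov--Witten theory of an orbifold by index bundles, by kappa classes and by nodal classes amounts, respectively, to a loop group transformation, a translation and a change of polarization. We give a short proof of the three theorems, in all genera and for arbitrary simultaneous twistings. The proof never computes the pullback of a kappa or nodal class to the whole universal curve. Tseng's orbifold quantum Riemann--Roch theorem is proved along the way.
\end{abstract}

\tableofcontents

\section{Introduction and statement of results}

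A twisted Gromov--Witten invariant contains an extra factor, namely a multiplicative characteristic class of a push-forward from the universal curve. Coates and Givental \cite{CG} computed these invariants for index bundles on manifolds, and Tseng \cite{Ts} did so on orbifolds. The virtual tangent bundle, treated by Coates \cite{Co}, involves two more kinds of push-forward: kappa classes and classes supported at the nodes. Tonita \cite{To} determined the effect of all three kinds, for general twisting data and orbifold targets. His theorems are an ingredient of the Hirzebruch--Riemann--Roch theorem in quantum K-theory \cite{GT}, and they have K-theoretic analogues \cite{HK}.

We prove them here by a shorter route. The general method is that of \cite{CG,Co,Ts,To}, which builds on \cite{Mu,FP}: differentiate with respect to the twisting and apply Riemann--Roch. One then has to pull the twisting class back to the universal curve and to the nodal locus. This is the long part of \cite{To}. There the first pullback is computed in full, by a stratum-by-stratum study of the universal curve over the universal curve, and the second is deduced from it. Two observations make that study unnecessary.
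\begin{itemize}
\item The cotangent class at the extra marked point has compact support in the open set where this point is neither a node nor a marking. For kappa twistings the pullback is therefore needed only on that open set, where adding the point does not change the curve.
\item The nodal pullback can be computed directly on the boundary divisor of the base. It comes down to the fact that the smoothing parameter of a node annihilates the structure sheaf of that node.
\end{itemize}

Let $\X$ be a smooth proper Deligne--Mumford stack over $\mathbb{C}$ with projective coarse space. Let $I\X=\coprod\X_\mu$ be its inertia stack, with projection $\varpi:I\X\to\X$ and inversion $\iota:\X_\mu\to\X_{\mu^I}$. Write $r$ for the locally constant function on $I\X$ giving the order of the automorphism. For $E\in K^0(\X)$ and $0\le l<r$, let $E^{(l)}$ be the part of $\varpi^*E$ on which the automorphism acts by $e^{2\pi il/r}$.

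A multiplicative class has the form $\exp\sum_{k\ge0}s_k\ch_k$. As in \cite{CG,Ts}, the $s_k$ are formal variables, one set for each class. We adjoin them to the Novikov ring $\mathbb{C}[[Q]]$, and all modules are completed accordingly. Let $H$ be the cohomology of $I\X$ over this ring, with the ordinary cup product and the pairing $(u,u')=\int_{I\X}u\,\iota^*u'$. Let $\sum\varphi_\epsilon\otimes\varphi^\epsilon$ be the tensor inverse to the pairing; Koszul signs are understood. We regard $H^*(\X)$, with unit $\one$, as the untwisted summand of $H$. Put
\[
\HH=H((z))=\HH_+\oplus\HH_-,\qquad \HH_+=H[[z]],\qquad \HH_-=z^{-1}H[z^{-1}].
\]
We denote the projection to $\HH_+$ by $f\mapsto f^{\reg}$. Points of $\HH$ are written $\bq+\bp$, with $\bq=\sum q_kz^k$ and $\bp=\sum p_k(-z)^{-k-1}$.

Let $\X_{g,n,d}$ be the moduli space of orbifold stable maps, $\pi:\U\to\X_{g,n,d}$ its universal curve, and $\ev:\U\to\X$ the universal map. Let $L$ be the cotangent line at the extra point. The two branches of a node determine two sectors $\mu,\mu^I$. Let $\Z_\mu=\Z_{\mu^I}\subset\U$ be the locus of nodes of this type. The three kinds of twisting are the finite products
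\begin{gather*}
\A=\prod_\alpha\A_\alpha(\pi_*\ev^*E_\alpha),\qquad
\B=\prod_\beta\B_\beta\bigl(\pi_*(f_\beta(L^{-1})-f_\beta(1))\bigr),\\
\C=\prod_{\{\mu,\mu^I\}}\prod_\delta\C^\mu_\delta\bigl(\pi_*(\ev^*F_{\delta\mu}\otimes\OO_{\Z_\mu})\bigr).
\end{gather*}
Here $\A_\alpha,\B_\beta,\C^\mu_\delta$ are multiplicative classes, $E_\alpha$ and $F_{\delta\mu}$ lie in $K^0(\X)$, and the $f_\beta$ are polynomials with coefficients pulled back from $K^0(\X)$. The nodal data are indexed by the unordered pair $\{\mu,\mu^I\}$. For $\Theta=\A\B\C$ and $\bt\in\HH_+$, the twisted potential is
\[
\D_{\A,\B,\C}=\exp\sum_g\hbar^{g-1}\F^g,\qquad
\F^g(\bt)=\sum_{n,d}\frac{Q^d}{n!}\int_{[\X_{g,n,d}]}\Theta\prod_{i=1}^n\ev_i^*\bt(\ops_i).
\]
We drop the subscripts of absent twistings, and write $\D_\X$ when all are absent.

Let $\mathbf{L}_z$ be a line bundle with first Chern class $z$. The answers involve the classes
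\begin{gather*}
a=\sum_\alpha\log\A_\alpha(E_\alpha^{(0)})\in H,\qquad
b(z)=\sum_\beta\log\B_\beta\Bigl(\frac{f_\beta(\mathbf{L}_z^{-1})-f_\beta(1)}{\mathbf{L}_z-1}\Bigr)\in H^*(\X)[[z]],\\
c(z)\in H[[z]],\qquad c(z)|_{\X_\mu}=\sum_\delta\log\C_\delta^\mu\bigl(F^{(0)}_{\delta\mu}\otimes(1-\mathbf{L}_{z/r})\bigr).
\end{gather*}
Both $a$ and $c$ are $\iota$-invariant. We also view the potentials as functions of
\begin{equation}\label{shift}
\bq=e^{a/2}(\bt-z\one).
\end{equation}
The graphs of $d\F^0$ in $\HH=T^*\HH_+$ for $\Theta=1$ and $\Theta=\A$ are denoted $\mathcal{L}^H$ and $\mathcal{L}_\A$. Finally, with $B_m$ the Bernoulli polynomials, set
\[
\Gamma_E(z)=\sum_{l=0}^{r-1}\ch(E^{(l)})\frac{e^{lz/r}}{e^z-1}
=\sum_{m\ge0}\sum_{l=0}^{r-1}\ch(E^{(l)})\frac{B_m(l/r)}{m!}z^{m-1}.
\]
If $\A_\alpha$ has coefficients $s_k$, let $\Delta_\alpha$ be multiplication by
\[
\exp\sum_{k\ge0}s_k\Bigl[\Gamma_{E_\alpha}(z)+\tfrac12\ch E_\alpha^{(0)}\Bigr]_k,
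\]
where $[\ ]_k$ is the part of complex degree $k$ and $\deg z=1$. Put $\ell(z)=\sum_\alpha\log\Delta_\alpha$.

The following are Theorems 1.1--1.3 of \cite{To}. The first is due to Tseng when there is a single class $\A_\alpha$.

\begin{theorem}\label{thmA}
We have $\mathcal{L}_\A=\bigl(\prod_\alpha\Delta_\alpha\bigr)\mathcal{L}^H$. In all genera, $\D_\A=K_\A\exp(\widehat\ell\,)\D_\X$ as functions of $\bq$, where $\widehat\ell$ is the quantization of $\ell$ and $K_\A$ is a constant.
\end{theorem}

\begin{theorem}\label{thmB}
Let $b_0\in H^0(\X)$ be the degree zero part of $b$. Then
\[
\D_{\A,\B,\C}(\bt)=K_\B\,\D_{\A,\C}\bigl(\bt+z\one-ze^{-b(z)}\one\bigr),\qquad
K_\B=\exp\bigl(-\langle b_0\ops\rangle_{1,1,0}\bigr).
\]
\end{theorem}

Write $\nabla_v$ for the derivative with respect to $\bq$ in the direction $v$. For a series $W=\sum W_{km}z^kw^m$ in $H[[z,w]]$, put
\[
P(W)=\sum_{k,m,\epsilon}\nabla_{W_{km}\varphi_\epsilon z^k}\nabla_{\varphi^\epsilon z^m},\qquad
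W\cdot\bp=\sum_{k,m}W_{km}p_mz^k.
\]

\begin{theorem}\label{thmC}
We have
\[
\D_{\A,\B,\C}=\exp\Bigl(\frac\hbar2P(W_\C)\Bigr)\D_{\A,\B},\qquad
W_\C=\frac{e^{c(z+w)}-1}{-z-w}.
\]
In other words, $\D_{\A,\B,\C}$ is $\D_{\A,\B}$ rewritten in the polarization $\HH_+\oplus\HH_{-,\C}$ with Darboux coordinates $\overline\bp=\bp$ and $\overline\bq=\bq-W_\C\cdot\bp$.
\end{theorem}

\begin{remark}\label{norm}
In \cite{To} the coefficients of $P(W_\C)$ are written as $\Delta_{\mu*}(e^c-1)/(-\psi_+-\psi_-)$, where $\Delta_\mu$ is a diagonal map and $\psi_\pm=\ops_\pm/r$ are the orbifold cotangent classes. This is our formula, provided that $\Delta_\mu$ is read as the diagonal of the \emph{rigidified} sector, as in the splitting axiom. The unrigidified diagonal would give an incorrect extra factor $r$; see Example \ref{check}.
\end{remark}

\begin{remark}
The link between kappa classes and translations goes back to \cite{MZ,KK}; see also \cite{Te}. The vanishing of the cotangent class along markings and nodes is classical. In \cite{To} it is used to discard correction terms after they have been computed. The self-intersection argument in Lemma \ref{pull}(b) appears as a heuristic in \cite[Remark 3.7]{To}; here it is the proof. Formula \eqref{chiodo}, which we derive, is due to Tseng \cite{Ts} and, for roots of line bundles, to Chiodo \cite{Ch}.
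\end{remark}

Section 2 recalls the facts we need about the untwisted theory and about quantization. Section 3 computes the effect of inserting one kappa class or one boundary class into the twisted potential. The theorems follow in Section 4. The appendix states the form of Riemann--Roch that we use.

\section{Orbifold Gromov--Witten theory}

We use the moduli spaces and virtual classes of \cite{AV,AGV}. The evaluation maps take values in the rigidified inertia stack, whose cohomology we identify with $H$ by pullback. The classes $\ops_i$ are the cotangent classes of the coarse curve. We omit evaluation maps from expressions such as $\bt(\ops_i)$, and write $\langle\,\cdots;\Theta\rangle_{g,n,d}$ for twisted correlators. The standard facts in the next two paragraphs can be found in \cite{AV,AGV}.

\medskip\noindent\emph{Forgetting a point.}
The curve $\U$ is the part of $\X_{g,n+1,d}$ where the last point is untwisted, and its virtual class is $[\U]=\pi^*[\X_{g,n,d}]$. The $i$-th marking $\Sigma_i\subset\U$ is a gerbe of degree $1/r_i$ over the base, and
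\begin{equation}\label{psi}
L=\omega_\pi\Bigl(\sum\Sigma_i\Bigr),\qquad \ops_i=\pi^*\ops_i+r_i[\Sigma_i],\qquad \ops_i|_{\Sigma_i}=0.
\end{equation}
We write $\psi=c_1(L)$. Only two moduli spaces with untwisted last point fail to be universal curves. The one of type $(1,1,0)$ has virtual dimension one. The one of type $(0,3,0)$ is $I\X$ with its fundamental class and with evaluation maps $\mathrm{id},\iota,\varpi$. On it $\ops_i=0$ and $\pi_*\ev^*E=E^{(0)}$, so that $\A=e^a$.

\medskip\noindent\emph{Cutting a node.}
Let $\mathfrak{M}$ be the smooth stack of pointed twisted curves. Near a node its universal curve is $\{\xi\eta=t\}/\mathbb{Z}_r$, where the smoothing parameters $t$ of the different nodes are independent coordinates. Let $\mathfrak{N}$ be the stack of twisted curves with a chosen node and a labeling $\pm$ of its branches. The map $\mathfrak{N}\to\mathfrak{M}$ is locally the inclusion of a divisor $t=0$. Its conormal line is the product $L_+L_-$ of the cotangent lines of the branches, and $c_1(L_\pm)=\ops_\pm/r$.

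Let $j:\N\to\X_{g,n,d}$ be the base change of this map, and let $[\N]=j^![\X_{g,n,d}]$. The chosen node is a gerbe $\widetilde\Z\to\N$ of degree $1/r$, and is a double cover of the nodal locus $\Z\subset\U$. Cutting at the chosen node gives a map
\[
\rho:\N\longrightarrow\X^{\mathrm{cut}}=\X_{g-1,n+2,d}\ \sqcup\ \coprod\X_{g_1,n_1+1,d_1}\times\X_{g_2,n_2+1,d_2},
\]
where the union runs over ordered splittings of the genus, the degree and the set of markings. By the splitting axiom \cite[Section 5]{AGV}, $[\N]$ is the Gysin pullback of $[\X^{\mathrm{cut}}]$ along the diagonal $\ev_-=\iota\ev_+$ of the rigidified inertia stack. Since $I\X$ has degree $1/r$ over that stack,
\begin{equation}\label{split}
\rho_*\bigl(r\,[\N]\bigr)=\sum_\epsilon\ev_+^*\varphi_\epsilon\,\ev_-^*\varphi^\epsilon\cap[\X^{\mathrm{cut}}].
\end{equation}

The class $\OO_\Z$ has its virtual meaning, as in \cite{To}. It is the derived pullback of the structure sheaf of the nodal locus $\xi=\eta=0$ over $\mathfrak{M}$. This perfect complex is the direct sum of its parts $\OO_{\Z_\mu}$, which have disjoint supports.

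\medskip\noindent\emph{Quantization.}
We follow \cite{Gi}, with the signs of \cite{Ts}. The symplectic form on $\HH$ is $\Omega(f,f')=\Res_{z=0}(f(-z),f'(z))\,dz$, so $\Omega(\bp,\bq)=\sum(p_k,q_k)$. In Darboux coordinates, a quadratic function $h$ is quantized by
\[
\widehat{qq'}=qq'/\hbar,\qquad \widehat{qp'}=q\,\partial_{q'},\qquad \widehat{pp'}=\hbar\,\partial_q\partial_{q'},
\]
and its flow is $\dot q=-h_p$, $\dot p=h_q$. All our Hamiltonians vanish at $s=0$. Hence the differential equations below have unique solutions with given initial values, order by order in $s$.

\begin{lemma}\label{HJ}
Suppose that $\D_\tau=\exp\sum\hbar^{g-1}\F^g_\tau$ satisfies $\partial_\tau\D_\tau=(\widehat h_\tau-k(\tau))\D_\tau$, with $k(\tau)$ independent of $\bq$ and $\hbar$. Then the graph of $d\F^0_\tau$ moves by the flow of $h_\tau$.
\end{lemma}
\begin{proof}
Divide by $\D_\tau$. The coefficient of $\hbar^{-1}$ is the equation $\partial_\tau\F^0_\tau=h_\tau(q,d\F^0_\tau)$. Differentiating $p=d\F^0_\tau(q)$ along $\dot q=-h_p$ therefore gives $\dot p=h_q$.
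\end{proof}

The involution $\iota$ fixes $E^{(0)}$ and exchanges $E^{(l)}$ with $E^{(r-l)}$. It follows that $\Gamma_E(z)+\iota^*\Gamma_E(-z)=-\ch E^{(0)}$, and so $\iota^*\ell(-z)=-\ell(z)$. Thus multiplication by $\ell=\sum_{m\ge-1}\ell_mz^m$ is infinitesimally symplectic, and $e^{\tau\ell}$ is the flow of $\frac12\Omega(\ell f,f)$. Taking the residue shows that this function is
\[
-\tfrac12(\ell_{-1}q_0,q_0)-\Omega\bigl(\bp,(\ell\bq)^{\reg}\bigr)+\tfrac12\sum_{k,m\ge0}(-1)^m(p_k,\ell_{k+m+1}p_m).
\]
Its quantization is
\begin{equation}\label{lhat}
\widehat\ell=-\frac{(\ell_{-1}q_0,q_0)}{2\hbar}-\nabla_{(\ell\bq)^{\reg}}+\frac\hbar2P(W_\A),\qquad
W_\A=\frac{\ell^{\reg}(z)+\iota^*\ell^{\reg}(w)}{z+w}.
\end{equation}

\section{Technical prerequisites}

For $v\in H^*(\X)[[z]]$ and $W\in H[[z,w]]$ define
\[
\kappa(v)=\pi_*\bigl(\ev^*v(\psi)\bigr),\qquad
\nu(W)=\tfrac12\,j_*\bigl(r\,\ev_+^*W(\ops_+,\ops_-)\bigr).
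\]
These symbols are always understood to be capped with the virtual class, so they stand for integration over $[\U]$ and $[\N]$.

Fix a twisting $\Theta=\A\B\C$ with potential $\D$, and let $\F=\log\D$. Write $\F[\gamma]$ for the series obtained from $\F$ by inserting a class $\gamma$ into every integral. Let $\partial_v=\nabla_{e^{a/2}v}$ be the derivative with respect to $\bt$ in the direction $v$.

\begin{proposition}\label{insert}
\begin{enumerate}
\item If $v(0)=0$, then $\F[\kappa(v)]=\partial_{ve^{-b}}\F-\langle ve^{-b};\Theta\rangle_{1,1,0}$.
\item For every $W$, we have $\F[\nu(W)]=\frac\hbar2\,\D^{-1}P\bigl(We^{c(z+w)}\bigr)\D$.
\item If $\Theta=\A$, then for every $v$, with $v_0=\varpi^*v(0)$,
\[
\F[\kappa(v)]=\partial_{v-(v_0\bt/z)^{\reg}}\F-\frac{(v_0q_0,q_0)}{2\hbar}-\langle v;\A\rangle_{1,1,0}.
\]
\end{enumerate}
\end{proposition}

The proof rests on two lemmas. Let $\U^\circ\subset\U$ be the complement of the markings and nodes.

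\begin{lemma}\label{support}
If $\gamma\in H^*(\U)$ restricts to zero on $\U^\circ$, then $\psi\gamma=0$.
\end{lemma}
\begin{proof}
The residue trivializes $L$ on each $\Sigma_i$, and trivializes it up to sign on $\Z$. Hence $\psi$ vanishes in the rational cohomology of $\U\setminus\U^\circ$. As $\U$ is compact, $\psi$ comes from $H^2_c(\U^\circ)$. The action of $H^*(\U)$ on $H^*_c(\U^\circ)$ factors through $H^*(\U^\circ)$.
\end{proof}

In the next lemma, $\Theta$ on $\U$ is the twisting class of $\X_{g,n+1,d}$. On a product of moduli spaces, $\Theta$ is the product of their twisting classes.

\begin{lemma}\label{pull}
\begin{enumerate}
\item[(a)] On $\U^\circ$ we have $\pi^*\Theta=\Theta\,e^{-b(\psi)}$.
\item[(b)] On $\N$ we have $j^*\Theta=\rho^*\Theta\cdot\ev_+^*e^{c(\ops_++\ops_-)-a}$.
\item[(c)] On all of $\U$ we have $\pi^*\A=\A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Our families of curves are flat and proper, so the push-forward of a perfect complex commutes with base change.

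(a) Over $\U^\circ$, the $(n+1)$-pointed family is the pullback of the $n$-pointed one, with the diagonal $D$ as an additional marking. The curve, the map and the nodes are the same, so $\A$ and $\C$ are unchanged. The logarithmic dualizing sheaf changes from $M$, say, to $M'=M(D)$. Here $M|_D=L$ and $M'|_D=1$, so $M'-M=\OO_D$. Dividing $f(M'^{-1})-f(M^{-1})$ by $M'-M$ as a Laurent polynomial gives
\[
f(M'^{-1})-f(M^{-1})=\OO_D\otimes\frac{f(L^{-1})-f(1)}{L-1}.
\]
Since $D$ is a section, pushing forward gives $\B=\pi^*\B\cdot e^{b(\psi)}$.

(b) Let $C$ be the curve over $\N$ and $C'$ the cut curve. Tensor the normalization sequence
\[
0\to\OO_C\to\OO_{C'}\to\OO_{\widetilde\Z}\to0
\]
with a class $V$. It shows that the push-forward of $V$ from $C$ is its push-forward from $C'$ minus the invariant part of $V|_{\widetilde\Z}$. For $V=\ev^*E_\alpha$ this produces the factor $e^{-a}$. For $V=f_\beta(L^{-1})-f_\beta(1)$ there is no correction, because $L$ is trivial on $\widetilde\Z$ and pulls back to the logarithmic dualizing sheaf of $C'$.

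It remains to restrict $\OO_\Z$ to the divisor $t=0$, where $t$ smooths the chosen node. We do this over $\mathfrak{M}$. At any other node $t$ is a nonzerodivisor on $\OO_\Z$, and we obtain the nodal sheaf of $C'$. At the chosen node $t=\xi\eta$ acts on $\OO_\Z$ by zero, so the derived restriction has class $\OO_{\widetilde\Z}\otimes(1-L_+L_-)$. Now pull back to $\N$. Where the chosen node has type $\{\mu,\mu^I\}$, tensoring with $\ev^*F_{\delta\mu}$ and pushing forward gives the additional term $F^{(0)}_{\delta\mu}\otimes(1-L_+L_-)$. These terms produce the factor $e^{c(\ops_++\ops_-)}$.

(c) The $(n+1)$-pointed family maps to the pullback of the $n$-pointed one, compatibly with the maps to $\X$. In orbifold charts the fibers of this contraction $\sigma$ are points or projective lines, so $R\sigma_*\OO=\OO$. Apply the projection formula.
\end{proof}

\begin{proof}[Proof of Proposition \ref{insert}]
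1. The integrals in $\F[\kappa(v)]$ are
\begin{equation}\label{up}
\int_{[\U]}v(\psi)\,\pi^*\Bigl(\Theta\prod_i\bt(\ops_i)\Bigr).
\end{equation}
Since $\psi$ divides $v(\psi)$, Lemma \ref{support} lets us replace the pullback by any class that agrees with it on $\U^\circ$. By \eqref{psi} and Lemma \ref{pull}(a), the integral is therefore $\langle\bt,\dots,\bt,ve^{-b};\Theta\rangle_{g,n+1,d}$. Summing gives $\partial_{ve^{-b}}\F$ without its terms of types $(0,3,0)$ and $(1,1,0)$. The first of these terms is zero.

2. Apply Lemma \ref{pull}(b) and \eqref{split}. An integral in $\F[\nu(W)]$ becomes half of a twisted integral over $\X^{\mathrm{cut}}$, with
\[
\sum_\epsilon We^{c(z+w)}\,e^{-a/2}\varphi_\epsilon\otimes e^{-a/2}\varphi^\epsilon,\qquad z=\ops_+,\quad w=\ops_-,
\]
inserted at the two new points. Inserting $u\otimes u'$ at these points and summing over all cut curves gives
\[
\hbar\,(\partial_u\partial_{u'}\F+\partial_u\F\,\partial_{u'}\F)=\hbar\,\D^{-1}\partial_u\partial_{u'}\D.
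\]
The factors $e^{-a/2}$ turn $\partial$ into $\nabla$.

3. By \eqref{psi}, $\ops_i^k=\pi^*\ops_i^k+r_i[\Sigma_i]\,\pi^*\ops_i^{k-1}$ for $k\ge1$. The divisors $r_i\Sigma_i$ are disjoint and have degree one over the base, and $v(\psi)$ restricts to $\ev_i^*v_0$ on them. By Lemma \ref{pull}(c), the integral \eqref{up} equals
\[
\langle\bt,\dots,\bt,v;\A\rangle_{g,n+1,d}-n\,\langle(v_0\bt/z)^{\reg},\bt,\dots,\bt;\A\rangle_{g,n,d}.
\]
Sum as in part 1. This time the missing term of type $(0,3,0)$ is $(e^av_0t_0,t_0)/2\hbar$, which equals $(v_0q_0,q_0)/2\hbar$.
\end{proof}

We now express the logarithms of the twisting classes through $\kappa$ and $\nu$. Put $\lambda=\ell-a/2$.

\begin{lemma}\label{RR}
After capping with the virtual class,
\begin{gather*}
\log\A=\kappa(z\lambda\one)-\sum_i\ev_i^*\lambda^{\reg}(\ops_i)+\nu(W_\A),\\
\log\B=\kappa(zb),\qquad \log\C=\nu\Bigl(\frac{c(z+w)}{-z-w}\Bigr).
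\end{gather*}
\end{lemma}
\begin{proof}
By the appendix we may compute as if the base, the curve and the nodal locus were smooth, and use Theorem \ref{toen}. At a marking put $x=\ops_i/r$. At a node put $x=\ops_+/r$ and $y=\ops_-/r$. Label an element of the local group $\mathbb{Z}_r$ by its eigenvalue $\zeta$ on the tangent line of the marking, or of the branch $+$. It acts on $V^{(l)}$ by $\zeta^l$. Write $\ch_\zeta V=\sum_l\zeta^l\ch V^{(l)}$. All divisions below are performed on formal power series, before Chern classes are substituted.

For $\C$, apply the theorem to the map from $\Z_\mu$ to the base. Its relative cotangent class is $-L_+L_-$, on which $\mathbb{Z}_r$ acts trivially. Since $\frac1r\sum_\zeta\ch_\zeta F=\ch F^{(0)}$, we obtain
\[
\ch\pi_*(\ev^*F\otimes\OO_{\Z_\mu})=\tfrac12\,j_*\Bigl(\ch F^{(0)}\,\frac{1-e^{x+y}}{-x-y}\Bigr),
\]
with $j$ restricted to nodes of type $\{\mu,\mu^I\}$. This gives the formula for $\log\C$.

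Next apply the theorem to $\pi$ and $V=\ev^*E\otimes L^k$. The inclusion $\Omega_\pi\to L$ gives
\[
\Omega_\pi=L-\sum_i\OO_{\Sigma_i}-L\otimes\OO_\Z.
\]
Thus $\Omega_\pi$ restricts to the conormal line on $\Sigma_i$, and to $L_++L_--L_+L_-$ on $\widetilde\Z$. The sectors with $\zeta\ne1$ at a marking and at a node therefore have Todd factors
\begin{align*}
T_\Sigma(\zeta)&=\frac1{1-\zeta^{-1}e^x},\\
T_\Z(\zeta)&=\frac{e^{x+y}-1}{(x+y)(1-\zeta^{-1}e^x)(1-\zeta e^y)}
=\frac1{x+y}\Bigl(1+\frac1{\zeta^{-1}e^x-1}+\frac1{\zeta e^y-1}\Bigr).
\end{align*}

For the untwisted sector, let $i:Y\to\U$ be a marking or the nodal locus, with normal Euler class $e_Y$. Riemann--Roch for $i$ and the identity $(i_*u)^m=i_*(u^me_Y^{m-1})$ show that any multiplicative class $\Phi$ satisfies
\[
\Phi(\OO_Y)=1+i_*\frac{\Phi(i^*\OO_Y)-1}{e_Y}.
\]
The loci $Y$ are disjoint and $\psi$ vanishes on them. So no cross terms occur in $\Td(\Omega_\pi^\vee)$, and it equals
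\[
\frac\psi{e^\psi-1}+\sum_i(i_{\Sigma_i})_*\Bigl(T_\Sigma(1)+\frac1x\Bigr)+\frac12(i_{\widetilde\Z})_*\Bigl(T_\Z(1)-\frac1{xy}\Bigr).
\]

Now add all the sectors. The gerbes have degree $1/r$, so the terms $T(\zeta)$, including $\zeta=1$, are averaged over $\mathbb{Z}_r$. Expanding a geometric series gives
\[
\frac1r\sum_{\zeta^r=1}\frac{\zeta^l}{\zeta^{-1}e^x-1}=\frac{e^{lx}}{e^{rx}-1}\qquad(0\le l<r).
\]
The averages thus produce the series $\Gamma_V$ formed at each marking and at each branch, which we denote $\Gamma_{V,i}$ and $\Gamma_{V,\pm}$. The terms $\frac1x$ and $\frac1{xy}=\frac1{x+y}\bigl(\frac1x+\frac1y\bigr)$ remove their polar parts. We get
\begin{equation}\label{chiodo}
\begin{split}
\ch\pi_*V={}&\pi_*\Bigl(\frac{\psi\,\ch V}{e^\psi-1}\Bigr)-\sum_i\Gamma_{V,i}^{\reg}(\ops_i)\\
&+\frac12\,j_*\Bigl(r\,\frac{\ch V^{(0)}+\Gamma^{\reg}_{V,+}(\ops_+)+\Gamma^{\reg}_{V,-}(\ops_-)}{\ops_++\ops_-}\Bigr).
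\end{split}
\end{equation}
For $V=\ev^*E_\alpha$, multiply the degree $k$ part by $s_k$ and sum over $k$ and $\alpha$. Since $\ev_-=\iota\ev_+$, this gives the formula for $\log\A$. By linearity, \eqref{chiodo} also holds for $V=f_\beta(L^{-1})-f_\beta(1)$. This class restricts to zero on $\Sigma_i$ and $\widetilde\Z$, so only the first term survives, and $\log\B=\kappa(zb)$.
\end{proof}

\section{Proofs of the theorems}

In each proof we raise one of the classes $\A,\B,\C$ to the power $\tau$. This multiplies its coefficients $s_k$ by $\tau$, so the result $\Theta_\tau$ is again a twisting and Proposition \ref{insert} applies to it. Let $\D_\tau=\exp\F_\tau$ be its potential. Differentiating $\F_\tau$ in $\tau$ at fixed $\bt$ inserts the logarithm of the chosen class, which is given by Lemma \ref{RR}.

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $\Theta_\tau=\A^\tau$, so that $\bq=e^{\tau a/2}(\bt-z\one)$. Use part 3 of Proposition \ref{insert} with $v=z\lambda\one$. Here $v_0=\ell_{-1}$, because the residue of $\Gamma_E$ is $\varpi^*\ch E$. Use part 2 with $W=W_\A$. The terms $-\lambda^{\reg}(\ops_i)$ contribute $-\partial_{\lambda^{\reg}\bt}\F_\tau$, and
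\[
z\lambda\one-(\ell_{-1}\bt/z)^{\reg}-\lambda^{\reg}\bt=-\bigl(\lambda(\bt-z\one)\bigr)^{\reg}.
\]
With $k(\tau)=\langle z\lambda\one;\A^\tau\rangle_{1,1,0}$ we therefore have
\[
\partial_\tau\D_\tau\big|_{\bt}=\Bigl(-\frac{(\ell_{-1}q_0,q_0)}{2\hbar}-\nabla_{(\lambda\bq)^{\reg}}+\frac\hbar2P(W_\A)-k(\tau)\Bigr)\D_\tau.
\]
Holding $\bq$ fixed instead of $\bt$ adds $-\nabla_{a\bq/2}$ to the operator, which replaces $\lambda$ by $\ell$. By \eqref{lhat}, the equation becomes $\partial_\tau\D_\tau=(\widehat\ell-k(\tau))\D_\tau$. Hence $\D_1=K_\A\exp(\widehat\ell\,)\D_0$ with $K_\A=\exp(-\int_0^1k\,d\tau)$. Lemma \ref{HJ} gives $\mathcal{L}_\A=e^\ell\mathcal{L}^H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Take $\Theta_\tau=\A\B^\tau\C$. Part 1 of Proposition \ref{insert} gives
\[
\partial_\tau\F_\tau=\partial_{zbe^{-\tau b}}\F_\tau-k(\tau),\qquad k(\tau)=\langle zbe^{-\tau b};\Theta_\tau\rangle_{1,1,0}.
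\]
The direction $zbe^{-\tau b}$ is the $\tau$-derivative of $u_\tau=z(1-e^{-\tau b})\one$. So $\F_\tau(\bt-u_\tau)$ has derivative $-k(\tau)$, and
\[
\F_1(\bt)=\F_0(\bt+u_1)-\int_0^1k\,d\tau.
\]
The space of type $(1,1,0)$ has virtual dimension one, so only the degree zero parts of $b$ and $\Theta_\tau$ enter $k(\tau)$. On this space the push-forwards defining $\A$ and $\C$ have rank zero, and $L$ has degree one on the fibers. The degree zero part of $\Theta_\tau$ is thus $e^{\tau b_0}$, and $k(\tau)=\langle b_0\ops\rangle_{1,1,0}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Take $\Theta_\tau=\A\B\C^\tau$, and put $W_\tau=(e^{\tau c(z+w)}-1)/(-z-w)$. Part 2 of Proposition \ref{insert} gives
\begin{equation}\label{heat}
\partial_\tau\D_\tau=\frac\hbar2P\Bigl(\frac{c(z+w)e^{\tau c(z+w)}}{-z-w}\Bigr)\D_\tau=\frac\hbar2P(\partial_\tau W_\tau)\D_\tau.
\end{equation}
The operators $P(W)$ have constant coefficients and so commute. Hence $\D_1=G\D_0$, where $G=\exp(\frac\hbar2P(W_\C))$.

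The series $W_\C$ is $\iota$-invariant and symmetric in $z,w$. Therefore $\overline\bp=\bp$ and $\overline\bq=\bq-W_\C\cdot\bp$ are Darboux coordinates, and $\HH_{-,\C}=\{\overline\bq=0\}$ is a Lagrangian complement of $\HH_+$. Let $\bq$ act on functions by multiplication and $\bp$ by $\hbar\,\partial/\partial\bq$. The commutator $[\frac\hbar2P(W_\C),\bq]$ equals $W_\C\cdot\bp$, so
\[
G\,\overline\bq=\bq\,G,\qquad G\,\overline\bp=\bp\,G.
\]
These relations say that $G$ rewrites a function in the new polarization. In genus zero, \eqref{heat} and Lemma \ref{HJ} show that the graph of $d\F^0_{\A,\B}$ in the coordinates $(\bq,\bp)$ is the graph of $d\F^0_{\A,\B,\C}$ in the coordinates $(\overline\bq,\overline\bp)$.
\end{proof}

\begin{remark}
The space $\HH_{-,\C}$ consists of the vectors $\bp+W_\C\cdot\bp$. Since $\sum_mw^m(-z)^{-m-1}=1/(-z-w)$, it is spanned by the coefficients of the powers of $w$ in
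\[
\frac{e^{c(z+w)}}{-z-w}\,\varphi_\epsilon,\qquad |w|<|z|.
\]
For a manifold and $\C=\Td(-(\pi_*\OO_\Z)^\vee)$, this kernel is $1/(1-e^{z+w})$. It gives the polarization of fake quantum K-theory \cite{Co,GT}.
\end{remark}

\begin{example}\label{check}
We check the factor of $r$ discussed in Remark \ref{norm}. Let $\X=B\mathbb{Z}_r$ with $r\ge2$, and let $\gamma$ be a generator. Twist by $\exp(s\ch_1)$, with $F=1$, at nodes of type $\{\gamma,\gamma^{-1}\}$. The genus zero moduli space with sectors $(\gamma,\gamma^{-1},1,1)$ is a smooth curve. Two of its points carry such a node, and each has $r^2$ automorphisms. The twisted invariant is therefore $2s/r^2$.

In Theorem \ref{thmC}, the constant term of $W_\C$ on these sectors is $s/r$, the inverse pairing is $r$, and the three-point invariants are $1/r$. The two splittings contribute $2\cdot(s/r)\cdot r\cdot r^{-2}=2s/r^2$, as they should.
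\end{example}

\appendix
\section{Grothendieck--Riemann--Roch for stacks}

On a component of an inertia stack, write a K-class as $V=\sum V_\chi$ according to the eigenvalues $\chi$ of the automorphism. Let $V_{\mathrm{mov}}=V-V_1$, and put
\[
\widetilde\ch\,V=\sum_\chi\chi\,\ch V_\chi,\qquad
\widetilde\Td\,V=\frac{\Td V_1}{\widetilde\ch\,\lambda_{-1}(V_{\mathrm{mov}}^\vee)}.
\]

\begin{theorem}[To\"en \cite{Toen}]\label{toen}
Let $f:\mathcal{Y}\to\mathcal{Y}'$ be a proper morphism of smooth Deligne--Mumford stacks over $\mathbb{C}$ with quasi-projective coarse spaces. Then
\[
\ch f_*V=(If)_*\bigl(\widetilde\ch\,V\cdot\widetilde\Td\,T_f\bigr),\qquad T_f=T_{\mathcal{Y}}-f^*T_{\mathcal{Y}'},
\]
where the push-forward is taken from those components of $I\mathcal{Y}$ that lie over the untwisted sector of $I\mathcal{Y}'$.
\end{theorem}

The spaces $\X_{g,n,d}$ may be singular, and we apply the theorem in the same way as \cite[Section 7]{Ts} and \cite{To}. The stack $\X$ is a quotient stack with the resolution property \cite{Kr}. Given a vector bundle $E$ on $\X$, the construction of \cite{AGOT} embeds each connected component of $\X_{g,n,d}$ in a smooth stack $\mathcal{M}$. The universal curve extends to a family of pointed twisted curves over $\mathcal{M}$ with surjective Kodaira--Spencer map, and $\ev^*E$ extends to a vector bundle on this family. In particular the total space and the nodal locus are smooth.

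One applies Theorem \ref{toen} over $\mathcal{M}$, restricts, and caps with $[\X_{g,n,d}]$. By base change, the push-forwards along $\pi$ and $j$ become integrals over $\pi^*[\X_{g,n,d}]=[\U]$ and $j^![\X_{g,n,d}]=[\N]$. The formulas for Chern characters are additive, so one bundle can be treated at a time.

For the nodal formula we also need $\Z_\mu$ to extend to an open and closed part of the nodal locus over $\mathcal{M}$. By \cite[Th\'eor\`eme 3.15]{Toen}, the map $V\mapsto\sum\chi V_\chi$ identifies $K^0(\X)\otimes\mathbb{C}$ with the complexified \'etale K-group of $I\X$. Taking ranks, we see that the characters $(x,\gamma)\mapsto\operatorname{tr}(\gamma|V_x)$ of vector bundles separate the components of $I\X$. A direct sum $V$ of finitely many bundles, with general multiplicities, then separates them by itself. So does $F\oplus V^{\oplus m}$ for any bundle $F$ and large $m$. By additivity we may thus assume that the character of $F$ separates the components. The type of a node is then determined by the character of $\ev^*F$ at that node. This character is locally constant on $\widetilde\Z$ over all of $\mathcal{M}$, which gives the required extension.

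\end{document}
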